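\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts, amsbsy}
\usepackage{mathrsfs, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Differential Harnack inequality]
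{Differential Harnack inequality in $L_p$ for Fokker--Planck--Kolmogorov equations with singular lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B45, 35Q84; Secondary 35K10, 42B20, 60J60}
\keywords{Differential Harnack inequality, logarithmic gradient, double divergence form, Fokker--Planck--Kolmogorov equation, dimension-free estimates}

\begin{abstract}
For every $p\in(1,\infty)$, we estimate the logarithmic gradient of a nonnegative solution $u$ of an equation in double divergence form in the space $L_p$ with weight $u$.
The lower order coefficients are required to be integrable only with respect to the solution itself.
Such an estimate was known to hold for $p=2$ and to fail for $p=1$.
For the stationary equation $\Delta u-\operatorname{div}(\boldsymbol{b} u)=0$, the constant is at most $\max(p-1,1/(p-1))$ in every dimension, and a weak type $(1,1)$ estimate holds with the best constant $1$.
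We also obtain a parabolic estimate of Li--Yau type with the optimal dependence on the dimension, and an estimate for stationary measures in infinite dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this article is the parabolic equation in double divergence form
\begin{equation}\label{eq_main}
\mathscr{L}^*u-cu=0,\qquad \mathscr{L}^*u:=-\partial_t u + D_{ij}(a^{ij} u) - D_i(b^i u).
\end{equation}
Repeated indices are summed, and we write $\mathbf A=(a^{ij})$ and $\vec b=(b^1,\ldots,b^d)$.
When $c=0$, this is the Fokker--Planck--Kolmogorov equation for the densities of a diffusion process associated with the operator
\[
\mathscr{L}:=\partial_t+a^{ij}D_{ij}+b^iD_i.
\]
What one usually knows about a singular drift is that it has a finite moment along the process.
This means that $\vec b$ belongs to $L_p(u)$, the Lebesgue space with weight $u$.
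We ask whether the logarithmic gradient $Du/u$ then belongs to the same space.
Here $D$ is the gradient in $x$, and $Du/u:=0$ where $u=0$.

Our main theorem answers this question for all $p\in(1,\infty)$.
We assume that $\mathbf A$ is uniformly elliptic, uniformly continuous in $x$, and measurable in $t$; see Section~\ref{sec2}.
We set
\[
k_{\mathbf A}(t,x):=\sup_{y\neq x}\frac{\abs{\mathbf A(t,x)-\mathbf A(t,y)}}{\abs{x-y}}\in[0,\infty].
\]

\begin{theorem}\label{thm_main}
Let Condition \ref{cond1} hold, and let $p,q\in(1,\infty)$ satisfy $q\ge p/2$.
Let $0<r<R$ and $C_r=(t_0-r^2,t_0)\times B_r(x_0)$.
If $u\in L_1(C_{2r})$ is a nonnegative weak solution of \eqref{eq_main} in $C_{2r}$, then
\begin{equation}\label{eq_local}
\iint_{C_r}\Abs{\frac{Du}{u}}^p u \le N\iint_{C_{2r}}\left(r^{-p}+k_{\mathbf A}^p+\abs{\vec b}^p+r^{2q-p}\abs{c}^q\right)u,
\end{equation}
where $N=N(d,\delta,\omega_{\mathbf A},p,q,R)$.
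In particular, $Du$ exists in $L_1(C_r)$ whenever the right-hand side is finite.
\end{theorem}

For the unit diffusion matrix, the constants can be taken independent of the dimension.

\begin{theorem}\label{thm_par}
Let $u$ be a weak solution of $\partial_t u=\Delta u-\dv(\vec b u)$ in $S=(0,T)\times\bR^d$ such that $u(t,\cdot)$ is a probability density for almost every $t$.
Suppose $\vec b\in L_p(u)$.
If $2<p<\infty$, then
\begin{equation}\label{eq_LY}
\iint_S t^{p-2}\Abs{\frac{Du}{u}}^p u \le (p-1)^p\iint_S t^{p-2}\left(\abs{\vec b}^2+\frac{2d}{t}\right)^{p/2}u.
\end{equation}
If $1<p<2$, then, with $N$ depending on $p$ alone,
\begin{equation}\label{eq_LY2}
\iint_S \Abs{\frac{Du}{u}}^p u \le N\iint_S \left(\abs{\vec b}^2+\frac{d}{T}\right)^{p/2}u.
\end{equation}
\end{theorem}

Nothing is assumed here about the initial distribution.
The terms containing $d$ have the correct size, since $\int_{\bR^d}\abs{Du}^2/u\,dx=d/(2t)$ for the heat kernel.
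They are absent in the stationary case.
Denote $p^*=\max(p,p/(p-1))$.

\begin{theorem}\label{thm_ell}
Let $u\in L_1(\bR^d)$ be a nonnegative weak solution of $\Delta u-\dv(\vec b u)=0$ in $\bR^d$.
If $\vec b\in L_p(u)$ with $1<p<\infty$, then $u\in W^1_1(\bR^d)$ and
\begin{equation}\label{eq_ell}
\norm{Du/u}_{L_p(u)}\le (p^*-1)\,\norm{\vec b}_{L_p(u)}.
\end{equation}
If $\vec b\in L_1(u)$ and $u\in W^1_{1,\mathrm{loc}}(\bR^d)$, then for every $\lambda>0$,
\begin{equation}\label{eq_weak}
\lambda\int_{\{\abs{Du}\ge\lambda u\}}u\le \int_{\bR^d}\abs{\vec b}\,u.
\end{equation}
\end{theorem}

Equality holds in \eqref{eq_weak} for $u=e^{-\lambda\abs{x}}$ and $\vec b=Du/u$.
For $d\ge2$, the constant in \eqref{eq_ell} has the optimal order as $p\to1$ and as $p\to\infty$; see Remark~\ref{rmk_sharp}.
We do not claim that it is the best constant.

Let us compare these results with earlier work.
The pointwise Harnack inequality for equations in double divergence form is known when $\mathbf A$ has Dini mean oscillation.
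See Dong, Escauriaza, and Kim \cite{DEK21}, and the recent preprint \cite{Direct26} for direct proofs.
Singular lower order coefficients were admitted by Bogachev, R\"ockner, and Shaposhnikov \cite{BRS23} in the elliptic case, and by Gy\"ongy and Kim \cite{GK24} in the parabolic case.
The last paper is the starting point of the present one.
In these works, $\vec b$ and $c$ belong to subcritical Lebesgue or Morrey spaces, which forces solutions to be positive.

Under our assumptions, solutions may vanish.
An example is $u=\abs{x}^\alpha$ with $\vec b=\alpha x/\abs{x}^2$, which is locally in $L_p(u)$ if $\alpha>p-d$.
Thus the pointwise inequality fails, and what remains is an integral form of the differential Harnack inequality of Li and Yau \cite{LY86}.
For $p>d$, applying Morrey's embedding to $u^{1/p}$ turns \eqref{eq_ell} into a Harnack inequality with a remainder:
\[
\sup_{B_r}u^{1/p}\le\inf_{B_r}u^{1/p}+N(d,p)\,r^{1-d/p}\norm{\vec b}_{L_p(u)}.
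\]
Hence every zero of $u$ has order at least $p-d$, as in the example.
Unlike the theorem of \cite{GK24}, a gradient estimate needs some differentiability of $\mathbf A$, because $u=1/a$ solves $(au)''=0$.
A version of Theorem~\ref{thm_main} for H\"older continuous $\mathbf A$ is given in Proposition~\ref{prop_holder}.

For $p=2$, inequality \eqref{eq_ell} is due to Bogachev and R\"ockner \cite{BR95}.
It was extended to variable $\mathbf A$ in \cite{BKR96} and to parabolic equations in \cite{BRS06}, and it underlies the global regularity theory in the monograph \cite{BKRS15}.
A probabilistic counterpart is F\"ollmer's theorem \cite{Follmer86} on time reversal, in which $2Du/u-\vec b$ is the reversed drift.
It has long been asked whether the exponent $2$ can be changed; see \cite[Chapter 3]{BKRS15} and \cite{BPS19}.
Bogachev, Popova, and Shaposhnikov \cite{BPS19} showed that the answer is negative for $p=1$.
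Higher integrability of $Du/u$ has been obtained under additional smoothness and growth assumptions on $\vec b$ \cite{MPR05}, and dimension-free bounds for densities and their gradients with respect to a Gaussian measure are found in \cite{BKS23}.
To our knowledge, the question has not been settled for any $p\in(1,\infty)$ other than $2$, even with a constant depending on $d$.

In the stationary case, $Du/u$ is the orthogonal projection of $\vec b$ onto gradients in $L_2(u)$.
The weighted theory of singular integrals does not apply, as $u$ need not even be a doubling weight.
Instead, for each $\lambda>0$, we test the equation with the $\lambda$-Lipschitz function $\varphi$ that maximizes $\int(u\varphi-e^\varphi)$.
It has two properties.
At almost every point, either $\abs{D\varphi}=\lambda$ or $\varphi=\log u$.
Moreover,
\[
\int D\varphi\cdot(D\log u-D\varphi)\,u\ge0,
\]
because the exponentials of $\lambda$-Lipschitz functions form a translation invariant convex cone.

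Several ingredients have antecedents.
Lipschitz truncations are used as test functions in \cite{AF84, Lewis93}.
The same functional, maximized over concave functions, defines the log-concave projection in statistics \cite{DSS11}.
The sign condition is modeled on the Hilbert space principle that projection onto a convex set invariant under a gradient flow lowers the energy \cite{Brezis73}.
An obstacle problem replaces the Calder\'on--Zygmund decomposition in the dimension-free weak type estimate for Riesz transforms in \cite{OSS26}.
Finally, the constant $p-1$ comes from Burkholder's function \cite{Burkholder88}, through an integral representation of the kind used in \cite{BM99}.

In Section~\ref{sec2}, we state the conditions and establish the properties of the maximizer.
Theorems~\ref{thm_main} and \ref{thm_par} are proved in Section~\ref{sec3}.
Section~\ref{sec4} treats elliptic equations; it contains the proof of Theorem~\ref{thm_ell} and an infinite dimensional counterpart.

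\section{Preliminaries}\label{sec2}

The norm of a matrix is its operator norm, and $p'=p/(p-1)$.
The letter $N$ denotes constants that may change from line to line.

\begin{condition}\label{cond1}
The matrix $\mathbf A$ is symmetric and measurable on $\bR^{d+1}$, and its eigenvalues lie in $[\delta,1/\delta]$ for some $\delta\in(0,1]$.
There is a nondecreasing function $\omega_{\mathbf A}$ with $\omega_{\mathbf A}(0+)=0$ such that
\[
\abs{\mathbf A(t,x)-\mathbf A(t,y)}\le\omega_{\mathbf A}(\abs{x-y})\quad\text{for all }t,x,y.
\]
\end{condition}

\begin{definition}
A function $u$ is a weak solution of \eqref{eq_main} in an open set $Q$ if $u$, $\vec bu$, and $cu$ are locally integrable in $Q$ and $\iint u(\mathscr L\eta-c\eta)=0$ for all $\eta\in C^\infty_c(Q)$.
Weak solutions of elliptic equations are defined in the same way.
\end{definition}

Let $\bT=\bR^d/L\mathbb Z^d$ be a torus of side $L>0$.
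We identify functions on $\bT$ with periodic functions on $\bR^d$, and write $\dist$ for the distance on $\bT$.
For $\lambda\ge0$, let $\Lip_\lambda$ be the set of functions on $\bT$ with Lipschitz constant at most $\lambda$.
Given a positive function $u\in C^1(\bT)$, define
\[
J(\psi)=\int_{\bT}(u\psi-e^\psi),\qquad M_\lambda=\max_{\psi\in\Lip_\lambda}J(\psi).
\]
Truncating $\psi$ at the levels $\min\log u$ and $\max\log u$ does not decrease $J$.
By the Arzel\`a--Ascoli theorem and strict concavity, there is a unique maximizer $\varphi=\varphi_\lambda$, and it lies between these two levels.
By uniqueness, it depends continuously on $(u,\lambda)$ in the uniform norm.
This guarantees the joint measurability of the functions integrated below.

The function $\lambda\mapsto M_\lambda$ is nondecreasing and concave.
If $\lambda\ge\max\abs{D\log u}$, then $\varphi_\lambda=\log u$.
Accordingly, we put $\varphi_\infty=\log u$ and $M_\infty=J(\log u)$.
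For $0<\lambda<\infty$, we use the following notation throughout:
\begin{equation}\label{eq_notation}
\begin{gathered}
\vec v=D\log u,\qquad g=\abs{\vec v},\qquad \vec w=D\varphi,\qquad h=ue^{-\varphi},\\
\vec z=\vec v-\vec w=D\log h,\qquad E=E_\lambda=\{\abs{\vec w}=\lambda\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_proj}
The maximizer has the following properties.
\begin{enumerate}[\upshape(a)]
\item
$\int(u-e^\varphi)(\psi-\varphi)\le0$ for all $\psi\in\Lip_\lambda$.
In particular, $\int e^\varphi=\int u$.
\item
$\int(h-1)e^\psi\le0$ for all $\psi\in\Lip_\lambda$, with equality for $\psi=\varphi$.
\item
Almost everywhere outside $E$, we have $h=1$ and $\vec z=0$.
\item
$\int(\vec z\cdot\mathbf B\vec w)\,u\ge0$ for every constant symmetric matrix $\mathbf B\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the functions $\varphi+s(\psi-\varphi)$ and $\log(e^\varphi+se^\psi)$ belong to $\Lip_\lambda$.
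Differentiating $J$ along these two curves at $s=0$ gives the inequalities in (a) and (b).
The choices $\psi=\varphi\pm1$ in (a) give the two equalities.

To prove (c), let $\varphi$ be differentiable at $x_0$ with $\abs{D\varphi(x_0)}<\lambda$.
There are $\theta,\rho>0$ such that
\begin{equation}\label{eq_slack}
\abs{\varphi(x)-\varphi(x_0)}\le\lambda\abs{x-x_0}-\theta\min(\abs{x-x_0},\rho),\qquad x\in\bR^d.
\end{equation}
For $\abs{x-x_0}\le\rho$, this follows from differentiability.
For the other $x$, use the Lipschitz bound on the rest of the segment from $x_0$ to $x$.
Suppose $h(x_0)>1$, and let
\[
\psi=\max\bigl(\varphi,\ \varphi(x_0)+\varepsilon-\lambda\dist(\cdot,x_0)\bigr)\in\Lip_\lambda .
\]
Then $\psi\ge\varphi$ and $\psi(x_0)>\varphi(x_0)$.
By \eqref{eq_slack}, for small $\varepsilon$ we have $\psi=\varphi$ outside the ball of radius $\varepsilon/\theta$ about $x_0$, and $u>e^\varphi$ in this ball.
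This contradicts (a).
The case $h(x_0)<1$ is excluded in the same way, using $\min(\varphi,\varphi(x_0)-\varepsilon+\lambda\dist(\cdot,x_0))$.
Thus $h=1$ almost everywhere outside $E$.
The gradient of the Lipschitz function $\log h$ vanishes almost everywhere on its zero set, and (c) follows.

To prove (d), put $\sigma=e^\varphi$ and fix a unit vector $\vec e$.
We apply (b) to $\psi=\varphi(\cdot\pm s\vec e)$ and to $\psi=\varphi$, and obtain
\begin{multline}\label{eq_diff}
\int\bigl(h(\cdot+s\vec e)-h\bigr)\bigl(\sigma(\cdot+s\vec e)-\sigma\bigr)\\
=-\int(h-1)\bigl(\sigma(\cdot+s\vec e)+\sigma(\cdot-s\vec e)-2\sigma\bigr)\ge0.
\end{multline}
Divide by $s^2$ and let $s\to0$.
Since $Dh=h\vec z$, $D\sigma=\sigma\vec w$, and $h\sigma=u$, we get $\int(\vec z\cdot\vec e)(\vec w\cdot\vec e)u\ge0$.
It remains to diagonalize $\mathbf B$.
\end{proof}

We record some consequences.
By (a) and (c), we have $\int_Ee^\varphi=\int_Eu$, and almost everywhere
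\begin{equation}\label{eq_conseq}
\one_{\{g>\lambda\}}\le\one_E,\qquad \abs{\vec w}\ge\min(g,\lambda),\qquad \abs{\vec z}\ge\abs{g-\lambda}\one_E.
\end{equation}
By (c) and (d), we have $\lambda\int_Eu\le\int_Egu$, and hence $\lambda\int_Eu\le2\int_{\{g>\lambda/2\}}gu$.
Therefore,
\begin{equation}\label{eq_maximal}
\int_0^\infty\lambda^{p-1}\int_{E_\lambda}u\,dx\,d\lambda\le\frac{2^p}{p-1}\int g^pu,\qquad p>1.
\end{equation}

The next lemma will be used only for the zeroth order term.

\begin{lemma}\label{lem_log}
Let $L=1$, $\lambda\ge1$, and $m\ge1$.
Then, with $N=N(d,m)$,
\begin{align}
\label{eq_log1}
\int\abs{\log h}^mu&\le N\int_E\left(1+\lambda^{-2}\abs{\vec z}^2\right)u,\\
\label{eq_log2}
\int\abs{\varphi_\lambda-\varphi_0}^mu&\le N\log^m(1+\lambda)\int u.
\end{align}
\end{lemma}

\begin{proof}
Divide $\bT$ into equal cubes $Q$ with side between $1/(2\lambda)$ and $1/\lambda$.
Lemma~\ref{lem_proj}(b), with $\psi=-\lambda\dist(\cdot,x_Q)$ and $x_Q$ the center of $Q$, gives $\int_Qh\le N_0\abs{Q}$, where $N_0=N_0(d)$.
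Hence $f=(\sqrt h-\sqrt{2N_0})_+$ vanishes on at least half of $Q$, and $\int_Qf^2\le N_0\abs Q$.
By the Gagliardo--Nirenberg and Poincar\'e inequalities,
\[
\int_Qf^{2+4/d}\le N\left(\int_Qf^2\right)^{2/d}\int_Q\abs{Df}^2\le N\lambda^{-2}\int_Q\abs{\vec z}^2h.
\]
The oscillation of $\varphi$ on $Q$ is at most $\sqrt d$, so we may insert the weight $e^\varphi$ on both sides.
Since $h\abs{\log h}^m\le N(\one_E+f^{2+4/d})$ almost everywhere, summing over $Q$ gives \eqref{eq_log1}.

For \eqref{eq_log2}, we may assume that $\int u=1$, so that $\varphi_0=0$.
From $\int e^\varphi=1$ and the Lipschitz bound, we have $e^\varphi\le N\lambda^d$.
This controls the positive part of $\varphi$.
Let $F(s)=\max(-s,0)^m$.
As $F$ is nonincreasing and locally Lipschitz, $\varphi+\varepsilon F(\varphi)\in\Lip_\lambda$ for small $\varepsilon>0$.
Then Lemma~\ref{lem_proj}(a) yields $\int F(\varphi)u\le\int F(\varphi)e^\varphi\le N$.
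\end{proof}

The following lemma accounts for the term $2d/t$ in \eqref{eq_LY}.

\begin{lemma}\label{lem_dim}
For almost every $\lambda>0$, we have $\lambda\,\partial_\lambda M_\lambda\le d\int_{E_\lambda}u$.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_\lambda$ and $0<\ell<\lambda$.
Define
\[
\psi(x)=\max_{y\in\bR^d}\bigl(\varphi(y)-\ell\abs{x-y}\bigr),\qquad f=\psi-\varphi\ge0,\qquad \Omega=\{x\in\bT:f(x)>0\}.
\]
Then $\psi\in\Lip_\ell$, and so
\begin{equation}\label{eq_dim1}
M_\lambda-M_\ell\le J(\varphi)-J(\psi)\le\int(e^\psi-e^\varphi)\le\int fe^\psi.
\end{equation}
If $y$ attains the maximum for $x$, then $f(x)\le(\lambda-\ell)\abs{x-y}$.
Thus, locally in $\Omega$, the function $\psi$ is a supremum of cones whose vertices stay at a positive distance.
It is therefore locally semiconvex in $\Omega$.
Comparing with the touching cones at the points where $\psi$ is twice differentiable, we find that $\abs{D\psi}=\ell$ almost everywhere in $\Omega$, and that
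\[
\Delta\psi\ge-(d-1)\ell(\lambda-\ell)/f\quad\text{in }\Omega.
\]
This inequality holds in the sense of distributions, since the singular part of $\Delta\psi$ is nonnegative.
Test it with $(f-\varepsilon)_+e^\psi$ and let $\varepsilon\to0$.
As $-D\psi\cdot Df=D\psi\cdot D\varphi-\ell^2\le\ell(\lambda-\ell)$ in $\Omega$, we obtain
\begin{equation}\label{eq_dim2}
\ell\int fe^\psi\le d(\lambda-\ell)\int_\Omega e^\psi.
\end{equation}
When $\ell\uparrow\lambda$, the function $\psi$ decreases to $\varphi$.
By \eqref{eq_slack} and the boundedness of $\varphi$, almost every point outside $E_\lambda$ eventually lies outside $\Omega$.
Hence $\limsup\int_\Omega e^\psi\le\int_{E_\lambda}e^\varphi=\int_{E_\lambda}u$, and the lemma follows from \eqref{eq_dim1} and \eqref{eq_dim2}.
\end{proof}

\begin{lemma}\label{lem_burk}
For $p>2$, there is a constant $N_p>0$ such that
\[
g^p-(p-1)^p\beta^p\le N_p\int_\Sigma\left((g-\lambda)^2-\beta^2\right)\lambda^{p-3}\,d\lambda
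\]
for all numbers $g,\beta\ge0$ and all measurable sets $\Sigma\subset(0,\infty)$ containing almost every point of $(0,g)$.
\end{lemma}

\begin{proof}
For $\lambda>g$, the integrand is negative exactly when $\lambda<g+\beta$.
The integral is therefore smallest for $\Sigma=(0,g+\beta)$, in which case it equals
\[
\frac{2(g+\beta)^{p-1}\bigl(g-(p-1)\beta\bigr)}{p(p-1)(p-2)}.
\]
We conclude by Burkholder's elementary inequality \cite{Burkholder88}:
\[
g^p-(p-1)^p\beta^p\le p(1-1/p)^{p-1}(g+\beta)^{p-1}\bigl(g-(p-1)\beta\bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{rmk_approx}
Two standard facts allow us to regularize solutions.
First, let $K(x,y)\ge0$ satisfy $\int K(x,y)\,dy=1$, and put
\[
\bar u(y)=\int K(x,y)u(x)\,dx,\qquad \bar F(y)=\int F(x,y)K(x,y)u(x)\,dx.
\]
By Jensen's inequality, for every convex function $\Phi\ge0$,
\begin{equation}\label{eq_jensen}
\int\Phi(\bar F/\bar u)\,\bar u\,dy\le\iint\Phi(F(x,y))K(x,y)u(x)\,dx\,dy.
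\end{equation}
Second, suppose that $p>1$, that $0\le u_n\to u$ in $L_{1,\mathrm{loc}}$, and that $\liminf\norm{Du_n/u_n}_{L_p(u_n)}\le K_0$.
By H\"older's inequality, $\abs{\int u\dv\vec\xi}\le K_0\norm{\vec\xi}_{L_{p'}(u)}$ for all test vector fields $\vec\xi$.
Hence $Du=\vec vu$ with $\norm{\vec v}_{L_p(u)}\le K_0$.
Both facts remain true when $u$ is a measure and the convergence is weak.
\end{remark}

\section{Proof of the main theorem}\label{sec3}

\subsection{Evolution of the maximal value}\label{sec3.1}
Let $\mathbf A=\mathbf A(t)$ be independent of $x$, and let $\vec b$ and $c$ be integrable on $(0,T)\times\bT$.
We call $u$ a \emph{regular solution} of
\begin{equation}\label{eq_torus}
\partial_tu=\dv(\mathbf ADu-\vec bu)-cu\quad\text{in }(0,T)\times\bT
\end{equation}
if it is a weak solution, $u>0$ on $[0,T]\times\bT$, and $u\in W^1_1((0,T);C^1(\bT))$.
Then $\log u$ and $D\log u$ are bounded.
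We apply the construction of Section~\ref{sec2} to $u(t,\cdot)$ for each $t$, keeping the notation \eqref{eq_notation}.

\begin{lemma}\label{lem_evol}
Let $u$ be a regular solution and $0\le\lambda\le\infty$.
Then $M_\lambda(t)$ is absolutely continuous on $[0,T]$, and for almost every $t$,
\[
M_\lambda'(t)=-\int_{\bT}\bigl(D\varphi_\lambda\cdot(\mathbf A\vec v-\vec b)+c\varphi_\lambda\bigr)u\,dx.
\]
\end{lemma}

\begin{proof}
By maximality, for all $s,t\in[0,T]$,
\[
M_\lambda(s)-M_\lambda(t)\ge\int\bigl(u(s,x)-u(t,x)\bigr)\varphi_\lambda(t,x)\,dx.
\]
Since $\varphi_\lambda$ is bounded and $s$, $t$ can be interchanged, $M_\lambda$ is absolutely continuous.
Letting $s\to t$ from both sides, we get $M_\lambda'=\int\varphi_\lambda\,\partial_tu$ almost everywhere.
For almost every $t$, equation \eqref{eq_torus} can be tested with any Lipschitz function of $x$, and we take $\varphi_\lambda(t,\cdot)$.
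\end{proof}

\subsection{Principal coefficients depending only on time}\label{sec3.2}

\begin{proposition}\label{prop1}
Let $p$ and $q$ be as in Theorem~\ref{thm_main}.
Let $L=1$, and let $u$ be a regular solution of \eqref{eq_torus} such that $u(0,\cdot)$ is constant.
Then
\[
\iint g^pu\le N_1\iint\left(1+\abs{\vec b}^p+\abs c^q\right)u,
\]
where the integrals are over $(0,T)\times\bT$ and $N_1=N_1(d,\delta,p,q)$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite.
Note that $M_\lambda(0)$ does not depend on $\lambda$.

\emph{The case $p\ge2$.}
Let $\lambda\ge1$.
We integrate $(M_\infty-M_\lambda)'$ over $(0,T)$ and use $M_\infty(T)\ge M_\lambda(T)$.
Since $\vec v=\vec z+\vec w$, Lemmas~\ref{lem_evol} and \ref{lem_proj}(d) give
\begin{equation}\label{eq_energy}
\delta\iint\abs{\vec z}^2u\le\iint(\vec z\cdot\mathbf A\vec v)\,u\le\iint\bigl(\abs{\vec b}\abs{\vec z}+\abs c\abs{\log h}\bigr)u.
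\end{equation}
Let $s=q$ if $p=2$, and fix $s\in(1,p/2)$ if $p>2$.
Both $\vec z$ and $\log h$ vanish almost everywhere outside $E$.
Thus, for $\varepsilon\in(0,1)$, Young's inequality yields
\begin{align*}
\abs{\vec b}\abs{\vec z}&\le\tfrac\delta4\abs{\vec z}^2+\delta^{-1}\varepsilon\lambda^2\one_E+\delta^{-1}\abs{\vec b}^2\one_{\{\abs{\vec b}^2>\varepsilon\lambda^2\}},\\
\abs c\abs{\log h}&\le\varepsilon\lambda^2\bigl(\one_E+\abs{\log h}^{s'}\bigr)+N_\varepsilon\lambda^{2-2s}\abs c^s\one_{\{\abs c>\varepsilon\lambda^2\}}.
\end{align*}
We insert these bounds in \eqref{eq_energy} and apply \eqref{eq_log1} with $m=s'$.
For small $\varepsilon$, the terms containing $\abs{\vec z}^2$ are absorbed.
By \eqref{eq_conseq}, we arrive at
\begin{multline}\label{eq_level}
\iint(g-\lambda)_+^2u\le N\varepsilon\lambda^2\iint_{E_\lambda}u\\
+N_\varepsilon\iint\left(\abs{\vec b}^2\one_{\{\abs{\vec b}^2>\varepsilon\lambda^2\}}+\lambda^{2-2s}\abs c^s\one_{\{\abs c>\varepsilon\lambda^2\}}\right)u,
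\end{multline}
where $N$ is independent of $\varepsilon$.
If $p=2$, it suffices to take $\lambda=1$.
If $p>2$, we multiply \eqref{eq_level} by $\lambda^{p-3}$ and integrate over $(1,\infty)$.
Using \eqref{eq_maximal} and $2s<p$, we get
\[
\iint_{\{g\ge4\}}g^pu\le N\varepsilon\iint g^pu+N_\varepsilon\iint\left(\abs{\vec b}^p+\abs c^{p/2}\right)u.
\]
As $g$ is bounded and $\abs c^{p/2}\le1+\abs c^q$, the assertion follows by choosing $\varepsilon$ small.

\emph{The case $p<2$.}
Now we integrate $(M_\lambda-M_0)'$ and use $M_\lambda(T)\ge M_0(T)$.
The same two lemmas give
\[
\delta\iint\abs{\vec w}^2u\le\iint(\vec w\cdot\mathbf A\vec v)\,u\le\iint\bigl(\abs{\vec b}\abs{\vec w}+\abs c\abs{\varphi_\lambda-\varphi_0}\bigr)u.
\]
Since $\abs{\vec w}\le\lambda$, we have $\abs{\vec b}\abs{\vec w}\le\frac\delta2\abs{\vec w}^2+N\min(\abs{\vec b}^2,\lambda\abs{\vec b})$.
By \eqref{eq_conseq}, H\"older's inequality, and \eqref{eq_log2} with $m=q'$, for $\lambda\ge1$ we obtain
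\[
\iint\min(g,\lambda)^2u\le N\iint\min(\abs{\vec b}^2,\lambda\abs{\vec b})\,u+N\log(1+\lambda)\iint(1+\abs c^q)\,u.
\]
Multiply by $\lambda^{p-3}$ and integrate over $(1,\infty)$.
The left-hand side becomes at least $\iint_{\{g\ge1\}}g^pu$.
Because $1<p<2$, the right-hand side becomes at most $N\iint(1+\abs{\vec b}^p+\abs c^q)u$.
\end{proof}

\subsection{Localization and regularization}\label{sec3.3}
We now prove Theorem~\ref{thm_main}.
By translation and parabolic scaling, we may take $(t_0,x_0)=(0,0)$ and $r=1$, with $\omega(s):=\omega_{\mathbf A}(Rs)$ as the modulus of continuity.
Replacing $q$ by $\min(p,q)$, we may assume that $q\le p$.
Let $I<\infty$ denote the integral on the right-hand side of \eqref{eq_local}.

Fix $\varrho\in(0,1/8)$ such that $N_13^p\omega(2\varrho)^p\le1/2$, and let $x_1\in B_1$.
Choose a smooth function $\chi$ with $0\le\chi\le1$ that equals $1$ on $(-1,0)\times B_{\varrho/2}(x_1)$ and vanishes if $t\le-2$ or $\abs{x-x_1}\ge\varrho$.
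Put $\zeta=\chi^m$ with an integer $m\ge2p$.
Using $\zeta\eta$ as a test function, we see that $\tilde u=\zeta u$ solves \eqref{eq_main} in $(-4,0)\times\bR^d$ with the lower order coefficients
\[
\tilde{\vec b}=\vec b+2\mathbf AD\zeta/\zeta,\qquad \tilde c=c-\mathscr L\zeta/\zeta,
\]
which we set equal to zero where $\zeta=0$.
We have $\abs{\tilde{\vec b}}\le\abs{\vec b}+N\chi^{-1}$ and $\abs{\tilde c}\le\abs c+N(1+\abs{\vec b})\chi^{-2}$.
Therefore,
\begin{equation}\label{eq_cut}
\iint\left(1+k_{\mathbf A}^p+\abs{\tilde{\vec b}}^p+\abs{\tilde c}^q\right)\tilde u\le NI.
\end{equation}

Let $\phi$ be the standard mollifier on $\bR^d$, proportional to $\exp(-1/(1-\abs x^2))$ in $B_1$.
It satisfies
\begin{equation}\label{eq_kernel}
\int\abs{D\phi/\phi}^p\phi<\infty.
\end{equation}
For $0<\varepsilon<\varrho$, let $\phi_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)$, and let $*$ denote convolution in $x$.
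For $\kappa>0$, put $U=\tilde u*\phi_\varepsilon+\kappa$.
Then $\dv\bigl((\mathbf A\tilde u)*\phi_\varepsilon\bigr)=\mathbf ADU+\vec R$, where
\[
\vec R(t,y)=\int\bigl(\mathbf A(t,x)-\mathbf A(t,y)\bigr)D\phi_\varepsilon(y-x)\,\tilde u(t,x)\,dx.
\]
Consequently, $U$ satisfies \eqref{eq_torus} with the coefficients
\[
\hat{\mathbf A}(t)=\mathbf A(t,x_1),\qquad
\hat{\vec b}=\frac{(\tilde{\vec b}\tilde u)*\phi_\varepsilon-\vec R-(\mathbf A-\hat{\mathbf A})DU}{U},\qquad
\hat c=\frac{(\tilde c\tilde u)*\phi_\varepsilon}{U}.
\]
The functions $U-\kappa$, $\hat{\vec b}$, and $\hat c$ vanish for $t\le-2$ and outside $B_{2\varrho}(x_1)$, so we may regard them as functions on the torus of side $1$.
The mollified equation shows that $\partial_tU$ is integrable in $t$ with values in $C^1$.
Hence $U$ is a regular solution with a constant initial value.

We use \eqref{eq_jensen} with $K(x,y)=\phi_\varepsilon(y-x)$.
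In the term $\vec R$, we have $\abs{\mathbf A(t,x)-\mathbf A(t,y)}\le\varepsilon k_{\mathbf A}(t,x)$.
Together with \eqref{eq_cut} and \eqref{eq_kernel}, this gives
\[
\iint\left(\abs{(\tilde{\vec b}\tilde u)*\phi_\varepsilon}^p+\abs{\vec R}^p\right)U^{1-p}+\iint\abs{\hat c}^qU\le NI.
\]
Here we used that adding $\kappa$ to $\tilde u*\phi_\varepsilon$ only decreases these integrals.
By Proposition~\ref{prop1} and the choice of $\varrho$,
\[
\iint\Abs{\frac{DU}{U}}^pU\le\frac12\iint\Abs{\frac{DU}{U}}^pU+N(I+\kappa).
\]
The left-hand side is finite, and so it is at most $N(I+\kappa)$.
Letting $\kappa,\varepsilon\to0$ and using Remark~\ref{rmk_approx}, we get the desired estimate on $(-1,0)\times B_{\varrho/2}(x_1)$.
A finite covering of $B_1$ completes the proof of Theorem~\ref{thm_main}.\qed

\medskip
The same argument applies to principal coefficients that are not differentiable.

\begin{proposition}\label{prop_holder}
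In the setting of Theorem~\ref{thm_main}, let $r=1$ and $\omega_{\mathbf A}(s)=Ks^\alpha$ with $0<\alpha<1$.
Then, for $\abs y\le1$,
\[
\iint_{C_1}\Abs{u^{1/p}(t,x+y)-u^{1/p}(t,x)}^p\,dx\,dt\le N\abs y^{\alpha p}\iint_{C_2}\left(1+\abs{\vec b}^p+\abs c^q\right)u,
\]
where $N=N(d,\delta,K,\alpha,p,q)$.
\end{proposition}

\begin{proof}
Let $I$ now denote the integral on the right.
The infinite convolution $\bar\phi=\phi_{1/2}*\phi_{1/4}*\cdots$ is a smooth probability density supported in $\overline{B_1}$.
It satisfies \eqref{eq_kernel} by \eqref{eq_jensen}, and $\bar\phi_\varepsilon=\phi_{\varepsilon/2}*\bar\phi_{\varepsilon/2}$.
We repeat the preceding proof with $\bar\phi$ in place of $\phi$ and $K\varepsilon^{\alpha-1}$ in place of $k_{\mathbf A}$, and let $\kappa\to0$.
For $f_\varepsilon=(\tilde u*\bar\phi_\varepsilon)^{1/p}$, this gives $\norm{Df_\varepsilon}_{L_p}\le N\varepsilon^{\alpha-1}I^{1/p}$.
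Since $f_\varepsilon^p=f_{\varepsilon/2}^p*\phi_{\varepsilon/2}$, the triangle inequality in $L_p(\phi_{\varepsilon/2})$ yields
\[
\abs{f_\varepsilon-f_{\varepsilon/2}}^p(t,x)\le\int\abs{f_{\varepsilon/2}(t,x-\xi)-f_{\varepsilon/2}(t,x)}^p\phi_{\varepsilon/2}(\xi)\,d\xi.
\]
Hence $\norm{f_\varepsilon-f_{\varepsilon/2}}_{L_p}\le N\varepsilon^\alpha I^{1/p}$, and by summation $\norm{f_\varepsilon-\tilde u^{1/p}}_{L_p}\le N\varepsilon^\alpha I^{1/p}$.
If $\abs y<\varrho/4$, we take $\varepsilon=\abs y$ and cover $B_1$ by balls of radius $\varrho/4$.
For larger $\abs y$, the assertion is trivial.
\end{proof}

\subsection{Estimates independent of the dimension}\label{sec3.4}
We turn to Theorem~\ref{thm_par}.
Let $K(x,y)$ be the heat kernel at time $\varepsilon$ on the torus of side $L$, regarded as a function of $x\in\bR^d$ and $y\in\bT$.
Since $u$ and $\vec bu$ are integrable on $S$, the equation can be tested with $K(\cdot,y)$.
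Thus $\bar u(t,y)=\int K(x,y)u(t,x)\,dx$ is a regular solution of \eqref{eq_torus} with total mass $1$, where $\mathbf A$ is the identity, $c=0$, and the drift is $\bar u^{-1}\int K\vec bu\,dx$.

By \eqref{eq_jensen}, this regularization does not increase the right-hand sides of \eqref{eq_LY} and \eqref{eq_LY2}.
If we let $L\to\infty$ and then $\varepsilon\to0$, then $\bar u\to u$ in $L_{1,\mathrm{loc}}$.
By Remark~\ref{rmk_approx}, applied to $u$ or to $t^{p-2}u$, it is enough to treat regular solutions on a torus.
For these, Lemmas~\ref{lem_evol} and \ref{lem_proj} and \eqref{eq_conseq} give
\begin{align}
\label{eq_G}
(M_\infty-M_\lambda)'&\le\int\left(\vec z\cdot\vec b-\abs{\vec z}^2\right)u\le\frac12\int_{E_\lambda}\left(\abs{\vec b}^2-(g-\lambda)^2\right)u,\\
\label{eq_M}
M_\lambda'&\le\int\left(\vec w\cdot\vec b-\abs{\vec w}^2\right)u\le\frac12\int\left(\Phi_\lambda(\abs{\vec b})-\min(g,\lambda)^2\right)u,
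\end{align}
where
\[
\Phi_\lambda(s):=\max_{0\le a\le\lambda}(2as-a^2)=s^2-(s-\lambda)_+^2.
\]

Let $p>2$ and $G_\lambda=M_\infty-M_\lambda\ge0$.
By Lemma~\ref{lem_dim}, at each time we have
\[
(p-2)\int_0^\infty\lambda^{p-3}G_\lambda\,d\lambda=\int_0^\infty\lambda^{p-2}\,\partial_\lambda M_\lambda\,d\lambda\le d\int_0^\infty\lambda^{p-3}\int_{E_\lambda}u\,dx\,d\lambda.
\]
On the other hand,
\[
0\le T^{p-2}G_\lambda(T)=\int_0^Tt^{p-2}\left(G_\lambda'+\frac{p-2}{t}\,G_\lambda\right)dt.
\]
We integrate this against $\lambda^{p-3}d\lambda$ and use \eqref{eq_G}.
With $\beta=(\abs{\vec b}^2+2d/t)^{1/2}$, the result is
\[
\int_0^Tt^{p-2}\int_0^\infty\lambda^{p-3}\int_{E_\lambda}\left((g-\lambda)^2-\beta^2\right)u\,dx\,d\lambda\,dt\le0.
\]
For almost every $(t,x)$, the set $\Sigma=\{\lambda:x\in E_\lambda(t)\}$ contains almost every point of $(0,g(t,x))$, by \eqref{eq_conseq}.
Now \eqref{eq_LY} follows from Fubini's theorem and Lemma~\ref{lem_burk}.

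Next, let $1<p<2$ and $\lambda\ge\Lambda:=\sqrt{d/T}$.
Define $\psi$ by letting $e^\psi$ be the convolution of $e^{\varphi_\lambda(0,\cdot)}$ with the probability density on $\bR^d$ proportional to $e^{-\Lambda\abs x}$.
Then $\psi\in\Lip_\Lambda$ and $\int_{\bT}e^\psi=1$.
Since $\varphi_\lambda(0,x-y)\ge\varphi_\lambda(0,x)-\lambda\abs y$, we also have
\[
\psi\ge\varphi_\lambda(0,\cdot)-d\log(1+\lambda/\Lambda).
\]
We test the equation with $e^{(T-t)\Delta}\psi$, which is $\Lambda$-Lipschitz in $x$ and differs from $\psi$ by at most $\Lambda\sqrt{2dT}\le2d$.
This gives
\begin{align*}
M_\lambda(0)-M_\lambda(T)&\le d\log(1+\lambda/\Lambda)+\int\bigl(u(0,\cdot)-u(T,\cdot)\bigr)\psi\\
&\le d\log(1+\lambda/\Lambda)+2d+\Lambda\iint\abs{\vec b}u.
\end{align*}
Direct computation shows that, for $1<p<2$ and $s\ge0$,
\begin{equation}\label{eq_mellin}
\int_0^\infty\min(s,\lambda)^2\lambda^{p-3}\,d\lambda=(p-1)\int_0^\infty\Phi_\lambda(s)\lambda^{p-3}\,d\lambda=\frac{2s^p}{p(2-p)}.
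\end{equation}
We integrate \eqref{eq_M} over $(0,T)$, and then against $\lambda^{p-3}d\lambda$ over $(\Lambda,\infty)$.
Since $d=T\Lambda^2$, we obtain
\[
\iint_{\{g\ge\Lambda\}}g^pu\le N(p)\left(\iint\abs{\vec b}^pu+T\Lambda^p+\Lambda^{p-1}\iint\abs{\vec b}u\right).
\]
As $\iint u=T$, Young's inequality yields \eqref{eq_LY2}.
This proves Theorem~\ref{thm_par}.\qed

\section{Differential Harnack inequality for elliptic equations}\label{sec4}

The local estimate for $D_{ij}(a^{ij}u)-D_i(b^iu)-cu=0$ is the special case of Theorem~\ref{thm_main} in which nothing depends on $t$.
This section is concerned with global estimates.

\begin{proof}[Proof of Theorem~\ref{thm_ell}]
We may assume that $\int u=1$.
We regularize $u$ as in Section~\ref{sec3.4}, so that it becomes a regular solution on a torus that is independent of $t$.
The left-hand sides of \eqref{eq_G} and \eqref{eq_M} then vanish.
Thus, for all $\lambda>0$,
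\begin{equation}\label{eq_stat}
\int_{E_\lambda}(g-\lambda)^2u\le\int_{E_\lambda}\abs{\vec b}^2u,\qquad
\int\min(g,\lambda)^2u\le\int\Phi_\lambda(\abs{\vec b})\,u.
\end{equation}
For $p>2$, the first inequality and Lemma~\ref{lem_burk} give $\int g^pu\le(p-1)^p\int\abs{\vec b}^pu$.
For $p=2$, we let $\lambda\to\infty$ in the second.
For $1<p<2$, the second inequality and \eqref{eq_mellin} give
\[
\int g^pu\le\frac1{p-1}\int\abs{\vec b}^pu,
\]
which is slightly stronger than \eqref{eq_ell}.
Remark~\ref{rmk_approx} transfers these estimates to the original solution.

The first inequality in \eqref{eq_M} also gives $\int\abs{\vec w}^2u\le\lambda\int\abs{\vec b}u$.
By \eqref{eq_conseq},
\begin{equation}\label{eq_weak2}
\int\min(g,\lambda)^2u\le\lambda\int\abs{\vec b}u.
\end{equation}
If the original solution is in $W^1_{1,\mathrm{loc}}$, its regularizations converge to it in $W^1_{1,\mathrm{loc}}$ as $L\to\infty$ and then $\varepsilon\to0$.
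By Fatou's lemma, it satisfies \eqref{eq_weak2}, and \eqref{eq_weak} follows.
\end{proof}

\begin{remark}\label{rmk_sharp}
Let $d\ge2$, and suppose that \eqref{eq_ell} holds with a constant $K$.
Take a smooth periodic function $f$ and a smooth periodic antisymmetric matrix $\mathbf S$.
With $\rho(x)=\exp(-\sqrt{1+\abs{\tau x}^2})$, define $u$ and $\vec b$ by
\[
u=\rho\,(1+\varepsilon f),\qquad \vec bu=Du+\varepsilon\dv(\rho\mathbf S).
\]
Then $\Delta u-\dv(\vec bu)=0$.
Letting $\tau\to0$ and then $\varepsilon\to0$, we find that $\norm{Df}_{L_p(\bT)}\le K\norm{Df+\dv\mathbf S}_{L_p(\bT)}$.
Thus $K$ is at least the $L_p$ norm of the Helmholtz projection $\mathcal Q$ onto gradients.
On planar fields, $2\mathcal Q-1$ is the Beurling transform up to isometries, and its norm is at least $p^*-1$ by \cite{Lehto65}.
Therefore $K\ge(p^*-2)/2$.
\end{remark}

We finish with perturbations of the Ornstein--Uhlenbeck operator, for which the case $p=2$ is in \cite{BR95}.
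We allow $d=\infty$.
In that case, $\bR^\infty$ is the space of all sequences, vector fields take values in $\ell_2$, and a test function is an element of $C^\infty_c(\bR^n)$ for some $n$, regarded as a function of the first $n$ coordinates.

\begin{theorem}\label{thm_gauss}
Let $1\le d\le\infty$ and $1<p<\infty$.
Let $\mu$ be a Borel probability measure on $\bR^d$, and let $\vec b$ be a vector field with $\abs{\vec b}\in L_p(\mu)$.
Suppose that
\[
\int\bigl(\Delta\eta+(b^i-x^i)D_i\eta\bigr)\,d\mu=0
\]
for all test functions $\eta$.
Then there is a vector field $\vec v$ such that
\[
\int D_i\eta\,d\mu=\int\eta\,(x^i-v^i)\,d\mu
\]
for all $i$ and all test functions $\eta$, and $\norm{\vec v}_{L_p(\mu)}\le(p^*-1)\norm{\vec b}_{L_p(\mu)}$.
\end{theorem}

In other words, $\vec v$ is the logarithmic gradient of $\mu$ relative to the standard Gaussian measure.

\begin{proof}
First let $d<\infty$, and write $\langle x\rangle=(1+\abs x^2)^{1/2}$.
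We test the equation with $\theta(\langle x\rangle^p)$, where $\theta$ is smooth and concave, vanishes near $+\infty$, and satisfies $0\le\theta'\le1$.
By Young's inequality,
\[
\int\theta'(\langle x\rangle^p)\langle x\rangle^p\,d\mu\le N\int(1+\abs{\vec b}^p)\,d\mu.
\]
Letting $\theta'\uparrow1$, we see that $\mu$ has a finite $p$-th moment.

Let $\phi$ be the probability density proportional to $e^{-\langle x\rangle}$, and put $u=\mu*\phi_\varepsilon$.
Then $u$ is smooth and positive, $D\log u$ is bounded, and $u$ has a finite $p$-th moment.
It solves the same equation with $\vec b$ replaced by
\[
\vec b_\varepsilon(y)=\frac1{u(y)}\int\bigl(\vec b(x)+y-x\bigr)\phi_\varepsilon(y-x)\,\mu(dx).
\]
By \eqref{eq_jensen}, $\norm{\vec b_\varepsilon}_{L_p(u)}\le\norm{\vec b}_{L_p(\mu)}+N\varepsilon$.
Let $\gamma$ be the standard Gaussian density, and set
\[
\vec v=D\log(u/\gamma)=D\log u+x\in L_p(u).
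\]
The equation reads $\dv((\vec v-\vec b_\varepsilon)u)=0$.
By the duality argument in Remark~\ref{rmk_approx}, it suffices to show that $\norm{\vec v}_{L_p(u)}\le(p^*-1)\norm{\vec b_\varepsilon}_{L_p(u)}$.

Let $\varphi$ maximize $\int(u\psi-e^\psi\gamma)$ among the $\lambda$-Lipschitz functions $\psi$ on $\bR^d$.
It exists by the Arzel\`a--Ascoli theorem and dominated convergence, since the functional tends to $-\infty$ as $\abs{\psi(0)}\to\infty$.
Put $\sigma=e^\varphi$ and $h=u/(\sigma\gamma)$, and define $g$, $\vec w$, $\vec z$, and $E_\lambda$ as in \eqref{eq_notation}.
The proof of Lemma~\ref{lem_proj} gives property (c) and the inequalities
\[
\int(u-\sigma\gamma)(\psi-\varphi)\le0,\qquad \int(h-1)\gamma\,\sigma(\cdot+y)\le0
\]
for all $\lambda$-Lipschitz $\psi$ and all $y\in\bR^d$, with equality in the second for $y=0$.
In the first, we take $\psi(x)=\varphi((1-s)x)$ and let $s\downarrow0$.
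This gives
\[
\int(u-\sigma\gamma)\,x\cdot\vec w\ge0.
\]
We use the second as in \eqref{eq_diff}, with $(h-1)\gamma$ in place of $h-1$, and get
\[
0\le\int D\bigl((h-1)\gamma\bigr)\cdot D\sigma=\int(\vec z\cdot\vec w)\,u-\int(u-\sigma\gamma)\,x\cdot\vec w.
\]
The passage to the limit is justified because $\sigma D((h-1)\gamma)=\vec zu-x(u-\sigma\gamma)$ is integrable and $\abs{D\sigma(\cdot+y)}\le\lambda e^{\lambda\abs y}\sigma$.
Therefore $\int(\vec z\cdot\vec w)u\ge0$.

We now test the equation with $\zeta(x/R)\varphi$, where $\zeta\in C^\infty_c(\bR^d)$ equals $1$ near the origin, and let $R\to\infty$.
This gives $\int\vec w\cdot(\vec v-\vec b_\varepsilon)u=0$.
If $p\ge2$, we may do the same with $\log h$, whose gradient grows at most linearly, and obtain $\int\vec z\cdot(\vec v-\vec b_\varepsilon)u=0$.
As in \eqref{eq_G} and \eqref{eq_M}, it follows that the second inequality in \eqref{eq_stat} holds with $\vec b_\varepsilon$ in place of $\vec b$, and so does the first if $p\ge2$.
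The required estimate follows as in the proof of Theorem~\ref{thm_ell}.

Finally, let $d=\infty$.
The image of $\mu$ under the projection onto the first $n$ coordinates satisfies the hypothesis in $\bR^n$.
The corresponding vector field is the conditional expectation of $(b^1,\ldots,b^n)$ given these coordinates, and its norm is at most $\norm{\vec b}_{L_p(\mu)}$.
The finite dimensional result provides fields $\vec v_n$ whose norms in $L_p(\mu;\ell_2)$ are at most $(p^*-1)\norm{\vec b}_{L_p(\mu)}$.
Since the coordinates are $\mu$-integrable, a cutoff argument extends the integration by parts formula for $\vec v_n$ to test functions of fewer than $n$ variables.
Any weak limit point of $(\vec v_n)$ has the stated properties.
\end{proof}

\end{document}
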